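\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\ca}{$C^*$-algebra}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\idl}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{pgr}[lma]{}

\title[Lie ideals and two-sided ideals in C*-algebras]{Every Lie ideal in a C*-algebra is related to a two-sided ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05. Secondary 16N60, 16W10, 17B60.}

\begin{document}

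\begin{abstract}
Let $L$ be a not necessarily closed Lie ideal in a \ca{} $A$, and let $I$ be the two-sided ideal generated by $[A,L]$. We show that $[A,I]=[A,[A,L]]$, so that $L$ lies between $[A,I]$ and the full normalizer of $I$. An example shows that $L$ need not be embraced by any two-sided ideal, which settles problems of Bre\v{s}ar, Kissin and Shulman and of Robert.

We also prove that the commutator ideal of every \ca{} is semiprime, and that the semiprime ideals contained in it parametrize both the semiprime and the perfect Lie ideals. This sharpens a theorem of Gardella, Kitamura and Thiel and answers their questions.
\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $L$ of a \ca{} $A$ is called a \emph{Lie ideal} if it contains $[a,x]:=ax-xa$ whenever $a\in A$ and $x\in L$. For subspaces $E,F\subseteq A$, we write $[E,F]$ and $EF$ for the spans of the corresponding commutators and products, and $\idl{E}$ for the two-sided ideal generated by $E$. Ideals of either kind are linear subspaces, and no closures are taken. This applies in particular to the \emph{commutator ideal} $C:=\idl{[A,A]}$.

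The basic problem is to describe Lie ideals by means of two-sided ideals. Put $T(E):=\{x\in A:[A,x]\subseteq E\}$. Following Bre\v{s}ar, Kissin and Shulman \cite{BKS}, a Lie ideal $L$ is
\begin{itemize}
\item \emph{related to} a two-sided ideal $I$ if $[A,I]\subseteq L\subseteq T(I)$;
\item \emph{embraced by} $I$ if $[A,I]\subseteq L\subseteq T([A,I])$;
\item \emph{commutator equivalent to} $I$ if $[A,L]=[A,I]$.
\end{itemize}
Each condition implies the one before it. They showed that every Lie ideal satisfies the last condition for some $I$ if $A$ is a von Neumann algebra, and up to closure in any \ca. They asked whether Lie ideals in \ca{s} are always embraced by two-sided ideals \cite[p.~74]{BKS}, and Robert asked the same for commutator equivalence \cite[Question~1.12]{Rob}.

Recent progress has come from restricting either the algebra or the Lie ideal. Extending work of Marcoux \cite{Mar}, Thiel proved that every Lie ideal in $A$ is related to a two-sided ideal if there is a unital $*$-homomorphism $M_2\oplus M_3\to A$; see \cite[Theorem~2.7]{Thi}. Gardella, Kitamura and Thiel \cite{GKT} allowed arbitrary $A$, but required $L$ to be \emph{semiprime}, meaning that $[M,M]\subseteq L$ forces $M\subseteq L$ for Lie ideals $M$. Their main theorem says that $J\mapsto T(J)$ is a bijection onto the semiprime Lie ideals from those semiprime two-sided ideals $J$ for which $A/J$ has no nonzero commutative ideal.

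Our main result needs neither restriction. It is proved as Theorem~\ref{thm:Main}.

\begin{thmIntro}\label{thm:A}
Let $L$ be a Lie ideal in a \ca{} $A$, and set $I:=\idl{[A,L]}$. Then
\[
[A,I]=[A,[A,L]]\subseteq L\subseteq T(I).
\]
In particular, $L$ is related to $I$.
\end{thmIntro}

If $L$ is semiprime, these inclusions give first $I\subseteq L$ and then $L=T(I)$. If $A$ is unital and has no characters, then $I$ is the only ideal to which $L$ is related, which answers \cite[Question~2.12]{Thi}. Moreover, $L$ is commutator equivalent to $I$ if $L$ is closed, or if $A$ is unital and has no tracial states; see Corollary~\ref{cor:Main}.

On the way to Theorem~\ref{thm:A} we sharpen the correspondence of \cite{GKT}. Call a Lie ideal $L$ \emph{perfect} if $L=[L,L]$. The next statement summarizes Theorems~\ref{thm:C} and~\ref{thm:Corr}.

\begin{thmIntro}\label{thm:B}
The commutator ideal $C$ of a \ca{} $A$ is semiprime, and there are order isomorphisms
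\[
\left\{\parbox{1.7cm}{\centering perfect\\ Lie ideals}\right\}
\xleftarrow{\ I\mapsto [I,I]\ }
\left\{\parbox{3.3cm}{\centering semiprime two-sided\\ ideals $I\subseteq C$}\right\}
\xrightarrow{\ I\mapsto T(I)\ }
\left\{\parbox{1.7cm}{\centering semiprime\\ Lie ideals}\right\}.
\]
For such $I$, the Lie ideals $L$ with $\idl{[A,L]}=I$ are exactly the subspaces between $[I,I]$ and $T(I)$, and they all satisfy $[L,L]=[A,L]=[A,I]$.
\end{thmIntro}

This answers Questions~2.9 and~3.4 of \cite{GKT} affirmatively and removes the hypothesis on $A$ from \cite[Theorem~3.3]{GKT}. It was also left open there whether $[L,L]$ and $[A,L]$ generate the same ideal when $L$ is semiprime. By Theorem~\ref{thm:B}, the two subspaces themselves agree.

Finally, `related to' cannot be replaced by `embraced by' in Theorem~\ref{thm:A}. Thus the questions of Bre\v{s}ar--Kissin--Shulman and of Robert have negative answers.

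\begin{thmIntro}[Theorem~\ref{thm:Exa}]
There is a separable, unital, $2$-subhomogeneous \ca{} with a Lie ideal that is not embraced by any two-sided ideal.
\end{thmIntro}

Theorem~\ref{thm:B} rests on functional calculus with the coordinates of a snowflake curve. For Theorem~\ref{thm:A}, we encode the obstruction in a trilinear map on $A$ that vanishes on commuting triples and whenever one entry lies in $C$. Sections~\ref{sec:Crit} and~\ref{sec:Triples} show that every such map is zero.

\section{Characterization of semiprime and perfect Lie ideals}

In this section, we prove Theorem~\ref{thm:B}. We write $D_a$ for the derivation $x\mapsto[a,x]$, and $\widetilde A$ for the minimal unitization. For a Lie ideal $M$ we set $M^{(1)}:=[M,M]$ and $M^{(n+1)}:=[M^{(n)},M^{(n)}]$; these are Lie ideals. We fix a real function $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{n\geq0}\chi(2^nx)^2=1$ for $x\in(0,1]$.

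\begin{pgr}
We begin with some standard algebra. A Lie ideal $M$ satisfies $\idl{M}=\widetilde AM$. The identities $a[x,y]=[ax,y]-[a,y]x$ and $[a,xy]=[ax,y]+[ya,x]$ therefore give
\begin{equation}\label{eq:Her}
\idl{[M,M]}\subseteq M+M^2 \quad\text{and}\quad [A,\idl{[M,M]}]\subseteq M.
\end{equation}
For a two-sided ideal $I$, the identity $[a,b]x=[a,bx]-b[a,x]$ gives
\begin{equation}\label{eq:CI}
CI\subseteq\idl{[A,I]}.
\end{equation}
\end{pgr}

\begin{pgr}\label{pgr:Dix}
We use the following results of \cite{GKT0} about a two-sided ideal $I$ in a \ca{} $A$.

(a) The ideal $I$ is semiprime if and only if $I=I^2$. In that case it is self-adjoint, hereditary, and closed under roots of positive elements \cite[Theorem~A, Corollary~B]{GKT0}. Every $w\in A$ lies in $A|w|^{1/2}$ by polar decomposition. Hence a semiprime ideal that contains a power of $w^*w$ contains $w$.

(b) A \emph{Dixmier ideal} is a hereditary ideal that is spanned by its positive elements and contains $xx^*$ whenever it contains $x^*x$. There is a smallest Dixmier ideal $K\supseteq I$. For $s>0$ there is a Dixmier ideal $K^s$ with positive part $\{a^s:a\in K_+\}$, and we have $K^sK^t=K^{s+t}$ and $K^{1+s}\subseteq I$ for all $s,t>0$; see \cite[Proposition~3.7, Theorem~3.9, Proposition~4.1, Theorem~4.4]{GKT0}.
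\end{pgr}

The first lemma is a dyadic decomposition in the tensor algebra of Varopoulos \cite{Var}, of the kind that is familiar from the theory of Schur multipliers.

\begin{lma}\label{lma:Div}
Let $f=(f_1,\ldots,f_r)\colon[0,1]\to\RR^r$ and $g\colon[0,1]\to\RR$ be continuous. Assume that there are an integer $k\geq1$ and $\kappa>0$ with
\[
|g(s)-g(t)|^k\leq\kappa|f(s)-f(t)|^3 \qquad (s,t\in[0,1]).
\]
Then for every positive contraction $a$ in a unital \ca{} $A$ there is a linear map $S\colon A\to A$ such that $D_{g(a)}^k=\sum_jD_{f_j(a)}^2S$.
\end{lma}
\begin{proof}
Let $V$ be the projective tensor product $C([0,1])\hat\otimes C([0,1])$. It is a Banach algebra of functions on $[0,1]^2$, since $C([0,1])$ has the approximation property. Write $\delta h(s,t):=h(s)-h(t)$. If $h\colon[0,1]\to\RR^m$ is continuous and $\varphi\in C_c^\infty(\RR^m)$, then Fourier inversion gives
\[
\varphi(\delta h)=\int\hat\varphi(\xi)\,e^{i\xi\cdot h}\otimes e^{-i\xi\cdot h}\,d\xi .
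\]
Thus $\varphi(\delta h)\in V$, with norm at most $\|\hat\varphi\|_1$ regardless of $h$.

After rescaling, we may assume that $|\delta f|\leq1$. Put $\varphi(p):=\chi(|p|)^2/|p|^2$ for $p\in\RR^r$, and choose $\varphi_0\in C_c^\infty(\RR)$ with $\varphi_0(x)=x^k$ on $[-1,1]$. Define $\varepsilon_n>0$ by $\varepsilon_n^k=\kappa8^{1-n}$. Then
\[
S:=\sum_{n\geq0}4^n\varepsilon_n^k\,\varphi(2^n\delta f)\,\varphi_0(\delta g/\varepsilon_n)
\]
converges absolutely in $V$. Wherever $\varphi(2^n\delta f)\neq0$ we have $|\delta g|\leq\varepsilon_n$. Hence
\[
|\delta f|^2S=\sum_{n\geq0}\chi(2^n|\delta f|)^2(\delta g)^k=(\delta g)^k.
\]
Now let $V$ act on $A$ by $(p\otimes q)x:=p(a)xq(a)$, so that $\delta h$ acts as $D_{h(a)}$.
\end{proof}

\begin{prp}\label{prp:T}
Let $I$ be a semiprime two-sided ideal in a \ca{} $A$. Then
\[
[A,T(I)]=[T(I),[T(I),A]]=[A,I].
\]
In particular, $[A,A]=[A,[A,A]]$.
\end{prp}
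\begin{proof}
The inclusions $[T(I),[T(I),A]]\subseteq[A,I]\subseteq[A,T(I)]$ are clear. By \ref{pgr:Dix}(a), $I$ remains semiprime in $\widetilde A$, and passing to $\widetilde A$ changes none of the three spaces. So let $A$ be unital. Then $T(I)$ is self-adjoint and contains $1$, and hence is spanned by positive contractions. Let $y$ be one of these.

By Assouad's embedding theorem \cite{Ass}, the interval with the metric $|s-t|^{1/3}$ has a bi-Lipschitz embedding into some $\RR^r$. That is, there are $f\colon[0,1]\to\RR^r$ and $\kappa>0$ with
\[
\kappa^{-1}|s-t|\leq|f(s)-f(t)|^3\leq\kappa|s-t|.
\]

We claim that $f_j(y)\in T(I)$ for each $j$. Put $D:=D_{f_j(y)}$. Since $|f_j(s)-f_j(t)|^9\leq\kappa^3|s-t|^3$, Lemma~\ref{lma:Div} gives $D^9(A)\subseteq[y,A]\subseteq I$. Suppose that $D^k(A)\subseteq I$ for some $k\geq2$. Let $x\in A$ and $w:=D^{k-1}x$. As $2k-2\geq k$ and $D(x^*)=-(Dx)^*$, the Leibniz rule yields
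\[
0\equiv D^{2k-2}(x^*x)\equiv\pm\binom{2k-2}{k-1}w^*w \pmod I.
\]
Thus $w\in I$, and so $D^{k-1}(A)\subseteq I$. Descending to $k=1$ proves the claim.

A second application of Lemma~\ref{lma:Div} gives $D_y=\sum_jD_{f_j(y)}^2S$. Therefore $[y,A]\subseteq[T(I),[T(I),A]]$. The last assertion is the case $I=A$.
\end{proof}

\begin{thm}\label{thm:C}
The commutator ideal $C$ of a \ca{} $A$ is semiprime.
\end{thm}
\begin{proof}
Let $K$ be the smallest Dixmier ideal containing $C$. For $a\in A$ and $h\in K_+$,
\[
[a,h]=[a,h^{1/2}]h^{1/2}+h^{1/2}[a,h^{1/2}]\in KK^{1/2}+K^{1/2}K=K^{3/2}.
\]
Proposition~\ref{prp:T} now gives $[A,A]=[A,[A,A]]\subseteq[A,K]\subseteq K^{3/2}$. By minimality of $K$ and \ref{pgr:Dix}(b), we obtain $K\subseteq K^{3/2}\subseteq C\subseteq K$. Consequently $C^2=K^{3/2}K^{1/2}=KK^{1/2}=C$.
\end{proof}

Next we need a version of \cite[Lemma~1]{Her} for ideals that are not known to be semiprime. The computations with derivations follow Herstein, and Dixmier ideals supply a uniform exponent.

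\begin{lma}\label{lma:Her}
Let $M$ be a Lie ideal in a \ca{} $A$, and set $I:=\idl{[A,M]}$. Then $I^{256}\subseteq\idl{[A,M^{(1)}]}$. If $I$ is semiprime, then $[A,I]\subseteq M^{(2)}$.
\end{lma}
\begin{proof}
For a two-sided ideal $J$, let $J^\sharp$ be the ideal generated by all $w$ with $wAw\subseteq J$. Let $K$ be the smallest Dixmier ideal containing $J$. For such $w$ we have $|w|^4\in K$, and hence $w\in A|w|^{1/2}\subseteq K^{1/8}$. Therefore $(J^\sharp)^{16}\subseteq K^2\subseteq J$.

Now let $J:=\idl{[A,M^{(1)}]}$, and let $D:=D_m$ with $m\in M$. For $x\in A$, the element $D^2x\in M^{(1)}$ is central modulo $J$. Thus $D^3(A)\subseteq J$, and $6(D^2x)^2\equiv D^4(x^2)\equiv0$ modulo $J$. It follows that $D^2(A)\subseteq J^\sharp$. Modulo $J^\sharp$ we then have $2(Dx)(Dy)\equiv D^2(xy)\equiv0$ for all $x,y\in A$, and so
\[
(Dx)a(Dx)=(Dx)D(ax)-(Dx)(Da)x\equiv0 \qquad(a\in A).
\]
Hence $I\subseteq J^{\sharp\sharp}$, which gives $I^{256}\subseteq J$.

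If $I$ is semiprime, it is idempotent, and we get $I=\idl{[A,M^{(1)}]}$. Two more applications give $I=\idl{[A,M^{(3)}]}\subseteq\idl{[M^{(2)},M^{(2)}]}$. Now use \eqref{eq:Her} for $M^{(2)}$.
\end{proof}

Recall that a Lie ideal $L\neq A$ is \emph{prime} if $[M_1,M_2]\subseteq L$ forces one of the Lie ideals $M_1,M_2$ to lie in $L$. By \cite[Proposition~2.3, Theorems~2.8 and~2.11]{GKT}, the semiprime Lie ideals are exactly the spaces $T(J)$ with $J$ a semiprime two-sided ideal, and the prime Lie ideals are exactly the spaces $T(P)$ with $P$ a prime two-sided ideal not containing $C$.

\begin{thm}\label{thm:Corr}
Let $A$ be a \ca, and let $\mathcal S$ be the set of semiprime two-sided ideals of $A$ that are contained in $C$.
\begin{enumerate}
\item Let $I\in\mathcal S$. A subspace $L$ is a Lie ideal with $\idl{[A,L]}=I$ if and only if $[I,I]\subseteq L\subseteq T(I)$. In this case $[L,L]=[A,L]=[A,I]=[I,I]$.
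\item The maps $I\mapsto T(I)$ and $I\mapsto[I,I]$ are order isomorphisms from $\mathcal S$ onto the semiprime Lie ideals and onto the perfect Lie ideals, respectively. Both have inverse $L\mapsto\idl{[A,L]}$.
\item For $I\in\mathcal S$, the Lie ideal $T(I)$ is prime if and only if $I=P\cap C$ for a prime two-sided ideal $P$ not containing $C$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \eqref{eq:CI} we have $I=I^2\subseteq CI\subseteq\idl{[A,I]}$, so $I=\idl{[A,I]}$. Lemma~\ref{lma:Her} for $M=I$ then shows that
\begin{equation}\label{eq:Perf}
[A,I]=I^{(2)}=[I,I].
\end{equation}
If $L$ is a Lie ideal with $\idl{[A,L]}=I$, then $L\subseteq T(I)$, and Lemma~\ref{lma:Her} for $M=L$ gives $[I,I]\subseteq L$. Conversely, if $[I,I]\subseteq L\subseteq T(I)$, then Proposition~\ref{prp:T} gives
\[
I^{(2)}\subseteq[L,L]\subseteq[A,L]\subseteq[A,T(I)]=[A,I].
\]
By \eqref{eq:Perf}, all these spaces equal $[I,I]$. So $L$ is a Lie ideal and $\idl{[A,L]}=I$.

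(2) By (1), both maps have the order-preserving left inverse $L\mapsto\idl{[A,L]}$. It remains to identify their ranges. If $J$ is semiprime, then $T(J)=T(J\cap C)$, and $J\cap C\in\mathcal S$ by Theorem~\ref{thm:C}. So the first range consists of the semiprime Lie ideals.

Each $[I,I]$ with $I\in\mathcal S$ is perfect by \eqref{eq:Perf}. If $L$ is perfect, then $L=[A,L]$, and $I:=\idl{L}=\idl{[L,L]}$ lies in $I^2\cap C$. Thus $I\in\mathcal S$, and (1) gives $L=[I,I]$.

(3) This follows from (2) and the description of prime Lie ideals recalled above, since $T(P)=T(P\cap C)$.
\end{proof}

\begin{cor}\label{cor:Perf}
Every \ca{} $A$ satisfies $A^{(1)}=A^{(2)}$ and $C=A^{(1)}+A^{(1)}A^{(1)}$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:Corr} for $I=C$ and $L=A$ shows that $A^{(1)}=[C,C]$ is perfect. Now apply \eqref{eq:Her} to $M=A^{(1)}$.
\end{proof}

\section{A criterion for membership in the commutator ideal}\label{sec:Crit}

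An element that is annihilated by all characters lies in the closure of $C$. In this section, we show that a quantitative form of this condition places it in $C$ itself. The proof uses a quadratic partition of unity, as in the IMS localization formula \cite[Section~3.1]{CFKS}.

Let $A\subseteq\mathcal B(H)$ be a unital \ca{} and let $a_1,\ldots,a_d\in A$ be positive contractions. For $s\in[0,1]^d$ and $\xi\in H$, set
\[
e(s,\xi):=\Big(\sum_{i=1}^d\|(a_i-s_i)\xi\|^2\Big)^{1/2}.
\]

\begin{prp}\label{prp:Crit}
Let $u\in A$. Assume that there are $\kappa,\alpha>0$ with $\|u\xi\|\leq\kappa\,e(s,\xi)^\alpha$ for all $s\in[0,1]^d$ and all unit vectors $\xi$. Then $u\in C$.
\end{prp}
\begin{proof}
After scaling $u$, we may assume that $\kappa=1$ and $\|u\|\leq1$. Set $h:=a_0:=u^*u$, and let $\mathcal U$ consist of the unitaries $\exp(\pm\mathrm{i}a_j)$ for $0\leq j\leq d$. Let $X\subseteq C$ be the range of the bounded linear map
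\[
A^{\mathcal U}\oplus A^{\mathcal U\times\mathcal U}\to A,\qquad (y,z)\mapsto\sum_v[v,y_v]+\sum_{v,v'}z_{v,v'}[v,v'],
\]
where the domain carries the $\ell^1$-norm. With the quotient norm, $X$ is a Banach space that is continuously included in $A$.

\medskip

\textbf{Claim:} \emph{Let $\varphi_1,\ldots,\varphi_p\in C^\infty(\RR)$ and $i_1,\ldots,i_p\in\{0,\ldots,d\}$. Permuting the factors of $\varphi_1(a_{i_1})\cdots\varphi_p(a_{i_p})$ changes the product by an element of $X$ whose $X$-norm is at most $\kappa_p\prod_j\|\varphi_j\|_{C^5[-1,2]}$, where $\kappa_p$ depends only on $p$.}

The identity $[vw,y]=[v,wy]+[w,yv]$ shows that $\|[w,y]\|_X\leq n\|y\|$ if $w$ is a word of length $n$ in $\mathcal U$. Swapping two adjacent letters in a word of length $n$ changes it by an element
\[
w[v,v']w'=w'w[v,v']-[w',w[v,v']],
\]
which has $X$-norm at most $1+2n$. Any permutation of the letters therefore changes the word by at most $3n^3$ in $X$. Multiplying $\varphi_j$ by a fixed cutoff function and taking Fourier series, we can write $\varphi_j(x)=\sum_{t\in\ZZ}c_{j,t}\exp(\mathrm{i}tx)$ on $[0,1]$, with $\sum_t(1+|t|)^3|c_{j,t}|$ bounded by a constant times $\|\varphi_j\|_{C^5[-1,2]}$. Expanding the product and using $\sum_j|t_j|\leq\prod_j(1+|t_j|)$ proves the claim.

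\medskip

For $\varepsilon>0$ and $s\in[0,1]^d$, we have
\begin{equation}\label{eq:Op}
h\leq\varepsilon+\varepsilon^{-1/\alpha}\sum_{i=1}^d(a_i-s_i)^2.
\end{equation}
Indeed, let $\xi$ be a unit vector. If $e(s,\xi)^2\leq\varepsilon^{1/\alpha}$, then $\|u\xi\|^2\leq\varepsilon$. Otherwise $\|u\xi\|^2\leq1\leq\varepsilon^{-1/\alpha}e(s,\xi)^2$.

Fix a real $\rho\in C_c^\infty((-1,1))$ with $\sum_{q\in\ZZ}\rho(x-q)^2=1$. Given $n\geq0$, put $\varepsilon:=2^{-n-3}$ and $g_n:=\chi(2^nh)$, so that $hg_n^2\geq4\varepsilon g_n^2$. Let $N$ be the least positive integer with $d\varepsilon^{-1/\alpha}N^{-2}\leq\varepsilon$. For $q\in\{0,\ldots,N\}^d$, set
\[
m_q:=\rho(Na_d-q_d)\cdots\rho(Na_1-q_1)\,g_n,
\]
and let $m_{q,i}$ be the same product with $a_i-q_i/N$ inserted next to $\rho(Na_i-q_i)$. Summing over $q_d,\ldots,q_1$ in turn gives
\[
\sum_qm_q^*m_q=g_n^2\quad\text{and}\quad\sum_qm_{q,i}^*m_{q,i}\leq N^{-2}g_n^2.
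\]
Consider the self-adjoint element
\[
x_n:=hg_n^2-\sum_qm_q^*hm_q+\varepsilon^{-1/\alpha}\sum_{q,i}\Big(m_q^*\big(a_i-\tfrac{q_i}{N}\big)^2m_q-m_{q,i}^*m_{q,i}\Big).
\]
Compress \eqref{eq:Op} for $s=q/N$ by $m_q$ and sum over $q$. This yields
\[
x_n\geq hg_n^2-\varepsilon g_n^2-d\varepsilon^{-1/\alpha}N^{-2}g_n^2\geq2^{-n-2}g_n^2.
\]

Since $hg_n^2=\sum_qhm_q^*m_q$, the element $x_n$ is a linear combination of differences of the kind treated in the claim, with $p\leq2d+4$. The number of terms, their coefficients and the $C^5$-norms involved are all bounded by polynomials in $2^n$. Hence $x_n\in X$ and $\|x_n\|_X=O(2^{Mn})$ for some positive integer $M$. Thus $x:=\sum_n2^{-(M+1)n}x_n$ belongs to $X\subseteq C$, and
\[
x\geq\tfrac14\sum_{n\geq0}2^{-(M+2)n}g_n^2\geq\tfrac14(h/2)^{M+2}.
\]
By Theorem~\ref{thm:C} and \ref{pgr:Dix}(a), we get $h^{M+2}\in C$ and then $u\in C$.
\end{proof}

\section{Commuting triples modulo the commutator ideal}\label{sec:Triples}

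In this section, we show that a trilinear map on $A/C$ is determined by its values on triples that commute in $A$; see Theorem~\ref{thm:Tri}. The shifted grids and the iteration in Lemma~\ref{lma:Kol} are adapted from Kolmogorov's superposition theorem \cite{Kol} and from Sternfeld's superpositions through one-dimensional spaces \cite{Ste}. Lemma~\ref{lma:Lift} is in the spirit of the projectivity of the \ca{s} of dendrites \cite{CD}. We need H\"older estimates, so we give direct proofs.

\begin{pgr}\label{pgr:Lambda}
Let $U\subseteq\mathcal B(H)$ be the universal unital \ca{} generated by three positive contractions $a_1,a_2,a_3$. Each $s\in[0,1]^3$ determines a character of $U$, which we denote by $x\mapsto\hat x(s)$. Let $\Lambda(x)\in[0,\infty]$ be the least constant such that
\[
\|(x-\hat x(s))\xi\|\leq\Lambda(x)\,e(s,\xi)\qquad(s\in[0,1]^3,\ \xi\in H).
\]
Then $\Lambda$ is subadditive and homogeneous, $\Lambda(1)=0$, and $\Lambda(a_i)\leq1$. For self-adjoint $y$ and Lipschitz $f\colon\RR\to\RR$, the spectral theorem gives $\Lambda(f(y))\leq\Lip(f)\Lambda(y)$.

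Further, let $f\colon\RR\to\RR^r$ be Lipschitz with $|f|\leq1$, and let $\|x\|\leq1$. Then $x':=\sum_pf_p(y)xf_p(y)$ is a contraction, and
\begin{equation}\label{eq:Pinch}
\Lambda(x')\leq\Lambda(x)+2\Lip(f)\Lambda(y).
\end{equation}
To see this, put $t:=\hat y(s)$ and $\lambda:=\hat x(s)$, and write $x'-\widehat{x'}(s)$ as
\[
\sum_pf_p(y)x\big(f_p(y)-f_p(t)\big)+\sum_pf_p(t)f_p(y)(x-\lambda)+\lambda\sum_pf_p(t)\big(f_p(y)-f_p(t)\big).
\]
The rows $(f_p(y))_p$ and $(f_p(t))_p$ are contractions, and the column $((f_p(y)-f_p(t))\xi)_p$ has norm at most $\Lip(f)\|(y-t)\xi\|$. This gives \eqref{eq:Pinch}.
\end{pgr}

Let $E\subseteq\RR^{10}$ be the space of vectors $(p(k))_{k=0}^9$, where $p$ is a real polynomial of degree at most two.

\begin{lma}\label{lma:Kol}
There exist $\theta\in(0,1)$, $\gamma\geq10^4$, a compact set $\KK\subseteq\RR$, a H\"older continuous function $\psi\colon\RR\to[-1,1]$ that is locally constant outside $\KK$, and self-adjoint contractions $Z_{k,n}\in U$ for $0\leq k\leq9$ and $n\geq1$, such that the following hold with $z_{k,n}:=\hat Z_{k,n}$.
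\begin{enumerate}
\item $\Lambda(Z_{k,n})\leq48\gamma^{4n}$.
\item If $l<n$ and $z_{k,n}(s)\neq0$, then $\dist(z_{k,l}(s),\KK)\geq\gamma^{l-n}/200$.
\item For $j=1,2,3$ and $s\in[0,1]^3$, we have
\[
\Big(k^3s_j-\sum_{n\equiv j\ (\mathrm{mod}\ 3)}\theta^n\psi(z_{k,n}(s))\Big)_{k=0}^9\in E.
\]
\end{enumerate}
\end{lma}
\begin{proof}
\textbf{Step 1:} \emph{Constants.}
Let $P$ be the orthogonal projection onto $E^\perp$, and put $\mu:=(k^3)_{k=0}^9$. By Lagrange interpolation, no nonzero vector in $E^\perp$ is supported on three indices. So there is $c>0$ such that
\begin{equation}\label{eq:c}
\sum_{k\notin B}|r_k|\geq c|r|\qquad\text{for all $r\in E^\perp$ and all sets $B$ of at most three indices.}
\end{equation}
Choose $R$ with $2cR\geq51$ and $R^2-1\geq\max(50,|\mu|^2)$, and define $\theta\in(0,1)$ by $\theta^6=1-R^{-2}$. Set $\eta:=1/100$. Let $\gamma\geq10^4$ be a power of $100$, so large that the integer $m:=\gamma/200$ satisfies
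\begin{equation}\label{eq:gamma}
|\mu|(\gamma\theta)^{-1}+2\sqrt{10}\sum_{i\geq1}(m\theta)^{-i}\leq1.
\end{equation}
Note that $\gamma\equiv1\pmod{11}$ and $\gamma\eta\in\ZZ$.

\medskip

\textbf{Step 2:} \emph{The function $\psi$.}
Consider the Cantor set
\[
\KK_+:=\Big\{\eta+\sum_{i\geq1}d_i\gamma^{-i}:d_i\in\{0,\ldots,m-1\}\Big\}\subseteq[\eta,2\eta],
\]
and put $\KK:=\KK_+\cup(-\KK_+)$. Since $(m-1)/(\gamma-1)\leq\eta/2$, we have
\begin{equation}\label{eq:K}
\gamma^i\KK\subseteq\ZZ+[-\eta/2,\eta/2]\qquad(i\geq1).
\end{equation}
Let $\nu$ be the probability measure on $\KK_+$ for which the digits are independent and uniformly distributed. Let $\psi$ be the odd function with $\psi(t)=\nu([0,t])$ for $t\geq0$. For $i\geq1$, an interval of length $\gamma^{-i}$ meets at most one of the sets $\pm\KK_+$, and in it at most two of the cylinders determined by the first $i$ digits. Hence
\begin{equation}\label{eq:psi}
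|\psi(t)-\psi(t')|\leq2m^{-i}\qquad\text{whenever }|t-t'|\leq\gamma^{-i}.
\end{equation}
In particular, $\psi$ is H\"older continuous.

\medskip

\textbf{Step 3:} \emph{The functions $z_{k,n}$, up to signs.}
For $s\in\RR^3$, set
\[
y_{k,n}(s):=\min_{i=1,2,3}\dist(\gamma^ns_i-k/11,\ZZ).
\]
The components of $\{y_{k,n}>0\}$ are open cubes of side length $\gamma^{-n}$, which we call \emph{$(k,n)$-cells}. We define $z_{k,n}:=\pm(y_{k,n}-\eta)_+$, with one sign for each cell, to be chosen in Step~4. For any choice of signs, $z_{k,n}$ is $\gamma^n$-Lipschitz for the maximum norm. We check that (1) and (2) also hold for any choice.

At most $8\gamma^{3n}$ cells meet $[0,1]^3$. The contribution of one cell to $z_{k,n}$ is, up to sign, the positive part of the minimum of six functions of the form $\pm\gamma^ns_i+\text{const}$. Lift it to $U$ by replacing $s_i$ with $a_i$ and $\min(x,y)$ with $\frac12(x+y-|x-y|)$. By \ref{pgr:Lambda}, the lift has $\Lambda\leq6\gamma^n$. Adding these lifts and truncating to $[-1,1]$ by functional calculus gives $Z_{k,n}$ as in (1).

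Let $l<n$ and $z_{k,n}(s)\neq0$. If $z_{k,l}(s)=0$, then (2) is clear. Otherwise, using $\gamma\equiv1\pmod{11}$ and $\gamma\eta\in\ZZ$, we find $i$ with
\[
\gamma^{n-l}z_{k,l}(s)\in\pm(\gamma^ns_i-k/11)+\ZZ.
\]
The distance of this number to $\ZZ$ is at least $y_{k,n}(s)>\eta$. Now (2) follows from \eqref{eq:K}.

\medskip

\textbf{Step 4:} \emph{The signs.}
We choose the signs by induction on $n$. Let $j\in\{1,2,3\}$ be congruent to $n$ modulo $3$, and define $r_n\colon[0,1]^3\to E^\perp$ by
\[
r_n(s):=P\Big(s_j\mu-\sum_{l<n,\ l\equiv j\ (\mathrm{mod}\ 3)}\theta^l\big(\psi(z_{k,l}(s))\big)_k\Big).
\]
In each $(k,n)$-cell that meets $[0,1]^3$, pick a point $s'$ of the intersection. Give the cell the sign of the $k$-th coordinate of $r_n(s')$, with either sign if this coordinate is zero. Signs of the other cells are arbitrary.

We show that $|r_n(s)|\leq R\theta^n$ for all $n$ and $s$, which implies (3). For $n\leq3$ this holds because $|\mu|\leq R\theta^3$. Assume it for $n$. If $\|s-s'\|_\infty\leq\gamma^{-n}$, then \eqref{eq:psi} and \eqref{eq:gamma} give
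\begin{equation}\label{eq:osc}
|r_n(s)-r_n(s')|\leq|\mu|\gamma^{-n}+2\sqrt{10}\sum_{l<n}\theta^lm^{l-n}\leq\theta^n.
\end{equation}
Fix $s$, and put $w:=r_n(s)$ and $v:=(\psi(z_{k,n}(s)))_k$. By \eqref{eq:osc} and the choice of signs, $v_kw_k\geq|v_k|(|w_k|-2\theta^n)$. Since $6\eta<1/11$, for each $i$ there is at most one $k$ with $\dist(\gamma^ns_i-k/11,\ZZ)<3\eta$. So $|v_k|=1$ for all but at most three $k$, and \eqref{eq:c} yields $v\cdot w\geq c|w|-20\theta^n$. As $r_{n+3}(s)=w-\theta^nPv$ and $|v|^2\leq10$, we obtain
\[
|r_{n+3}(s)|^2\leq|w|^2-2c\theta^n|w|+50\theta^{2n}.
\]
The right side is convex in $|w|\in[0,R\theta^n]$. It is therefore at most
\[
\theta^{2n}\max(50,R^2-2cR+50)\leq\theta^{2n}(R^2-1)=(R\theta^{n+3})^2.\qedhere
\]
\end{proof}

\begin{lma}\label{lma:Lift}
In the setting of Lemma~\ref{lma:Kol}, there are self-adjoint $Y_{k,n}\in U$ with $\hat Y_{k,n}=z_{k,n}$ and $\Lambda(Y_{k,n})\leq\gamma^{5n}$ such that, for each fixed $k$, the elements $\psi(Y_{k,n})$, $n\geq1$, commute pairwise.
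\end{lma}
\begin{proof}
Fix $k$ and drop it from the notation. We construct $Y_n$ inductively so that it commutes with $\psi(Y_l)$ for all $l<n$.

For $l<n$, put $\varepsilon:=\gamma^{l-n}/200$. For a component $G$ of $\RR\setminus\KK$, let
\[
f_G(t):=1_G(t)\min\big(1,(2\varepsilon^{-1}\dist(t,\KK)-1)_+\big).
\]
Only finitely many $f_G$ are nonzero, and their supports are disjoint. The map $f:=(f_G)_G$ is $4\varepsilon^{-1}$-Lipschitz and satisfies $|f|\leq1$, with $|f(t)|=1$ whenever $\dist(t,\KK)\geq\varepsilon$. Define
\[
\Pi_{n,l}(x):=\sum_Gf_G(Y_l)xf_G(Y_l)\quad\text{and}\quad Y_n:=\Pi_{n,n-1}\circ\cdots\circ\Pi_{n,1}(Z_n),
\]
with $Y_1:=Z_1$. Since $\psi$ is constant on each $G$, the element $\Pi_{n,l}(x)$ commutes with $\psi(Y_l)$. If $l'<l$ and $x$ commutes with $\psi(Y_{l'})$, then so does $\Pi_{n,l}(x)$, because $Y_l$ does. Hence $Y_n$ commutes with $\psi(Y_1),\ldots,\psi(Y_{n-1})$.

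Lemma~\ref{lma:Kol}(2) shows that $\hat Y_n=z_n$. Finally, \eqref{eq:Pinch} and $\gamma\geq10^4$ give
\[
\Lambda(Y_n)\leq48\gamma^{4n}+1600\sum_{l<n}\gamma^{n-l}\gamma^{5l}\leq\gamma^{5n}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:Tri}
Let $A$ be a unital \ca, and let $\omega$ be a trilinear map from $A\times A\times A$ to a complex vector space, not assumed to be continuous. Suppose that $\omega(a,b,c)=0$ whenever $a,b,c$ commute pairwise, and whenever one of $a,b,c$ lies in $C$. Then $\omega=0$.
\end{thm}
\begin{proof}
It suffices to show that $\omega$ vanishes on triples of positive contractions. The hypotheses are preserved under pullback along $*$-homomorphisms. So we may assume that $A=U$, and we need to show that $\omega(a_1,a_2,a_3)=0$. Set
\[
t_{k,j}:=\sum_{n\equiv j\ (\mathrm{mod}\ 3)}\theta^n\psi(Y_{k,n}).
\]
For each $k$, the elements $t_{k,1},t_{k,2},t_{k,3}$ commute.

Choose $\alpha\in(0,1)$ so small that $\theta\gamma^{5\alpha}<1$ and that $\psi$ is $\alpha$-H\"older, say with constant $\kappa$. For a unit vector $\xi$, the spectral theorem and Jensen's inequality give
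\[
\big\|\big(\psi(Y_{k,n})-\psi(z_{k,n}(s))\big)\xi\big\|\leq\kappa\|(Y_{k,n}-z_{k,n}(s))\xi\|^\alpha\leq\kappa\gamma^{5n\alpha}e(s,\xi)^\alpha.
\]
Summing over $n$, we see that $\|(t_{k,j}-\hat t_{k,j}(s))\xi\|$ is at most a constant times $e(s,\xi)^\alpha$. The same holds with $a_j$ in place of $t_{k,j}$, since $e(s,\xi)\leq\sqrt3$.

Let $v\in E^\perp$, and put $u:=\sum_kv_k(t_{k,j}-k^3a_j)$. Then $\hat u=0$ by Lemma~\ref{lma:Kol}(3), and so $u\in C$ by Proposition~\ref{prp:Crit}. As this holds for all $v\in E^\perp$, the image of $(t_{k,j}-k^3a_j)_k$ in $\RR^{10}\otimes_\RR(U/C)$ lies in $E\otimes_\RR(U/C)$. In other words, there are polynomials $p_j(k)=k^3a_j+(\text{terms of lower degree})$ with coefficients in $U$ such that
\[
p_j(k)-t_{k,j}\in C\qquad(k=0,\ldots,9).
\]
The polynomial $k\mapsto\omega(p_1(k),p_2(k),p_3(k))$ has degree at most nine and vanishes at ten points. Hence its coefficient of $k^9$, which is $\omega(a_1,a_2,a_3)$, is zero.
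\end{proof}

\section{Arbitrary Lie ideals in \texorpdfstring{$C^*$}{C*}-algebras}

In this section, we prove Theorem~\ref{thm:A}. We work with the algebra generated by the inner derivations, an approach to Lie ideals that was used in \cite{BKS,SS}.

Let $A$ be a complex algebra. Write $a\circ b:=ab+ba$ and $J_ax:=a\circ x$. Direct computation gives $[D_a,D_b]=D_{[a,b]}$ and
\begin{equation}\label{eq:Id}
[D_a,J_b]=J_{[a,b]},\qquad D_aJ_a=J_aD_a=D_{a^2},\qquad J_bJ_c=J_{b\circ c}-D_cD_b.
\end{equation}
Let $\mathcal D\subseteq\operatorname{End}(A)$ be the span of all products $D_{x_1}\cdots D_{x_n}$ with $n\geq2$, and define
\[
\omega(a,b,c):=D_aJ_bD_c+\mathcal D\in\operatorname{End}(A)/\mathcal D.
\]
Note that right multiplication by $D_d$ is well defined on this quotient.

\begin{lma}\label{lma:Alg}
The trilinear map $\omega$ is alternating and vanishes on commuting triples. The subspace $N:=\{x\in A:\omega(x,A,A)=0\}$ is closed under $\circ$ and contains $A^{(2)}$.
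\end{lma}
\begin{proof}
The middle identity in \eqref{eq:Id} gives $\omega(a,a,c)=\omega(a,b,b)=0$, so $\omega$ is alternating. If $a,b,c$ commute, then so do $D_a,J_b,D_c$. Then $\omega(a,b,c)=\omega(c,b,a)$, and so $\omega(a,b,c)=0$.

Polarizing the middle identity gives $D_{c\circ d}=J_cD_d+J_dD_c$. Together with the last identity in \eqref{eq:Id}, this yields
\[
\omega(a,b,c\circ d)=\omega(a,b\circ c,d)+\omega(a,b\circ d,c).
\]
Hence $N\circ N\subseteq N$.

\medskip

\textbf{Claim:} \emph{We have $\omega([a,b],c,d)=-\omega([c,d],a,b)$ for all $a,b,c,d\in A$.}
Put
\begin{align*}
\Omega_1&:=\omega(b,c,d)D_a, & \Omega_2&:=\omega(a,c,d)D_b,\\
\Omega_3&:=\omega(a,b,d)D_c, & \Omega_4&:=\omega(a,b,c)D_d.
\end{align*}
From $\omega([x,y],z,w)=\omega(z,w,[x,y])=\omega(z,w,x)D_y-\omega(z,w,y)D_x$ we get
\begin{align*}
\omega([a,b],c,d)&=\Omega_2-\Omega_1, & \omega([c,d],a,b)&=\Omega_4-\Omega_3,\\
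\omega([b,c],a,d)&=\Omega_2-\Omega_3, & \omega([a,c],b,d)&=\Omega_1+\Omega_3.
\end{align*}
On the other hand, $D_{[a,b]}J_cD_d=D_a(J_cD_b+J_{[b,c]})D_d-D_b(J_cD_a+J_{[a,c]})D_d$, so
\[
\omega([a,b],c,d)=-2\Omega_4-\omega([b,c],a,d)+\omega([a,c],b,d).
\]
Substituting gives $2(\Omega_2-\Omega_1)=-2(\Omega_4-\Omega_3)$, which proves the claim.

\medskip

By the claim, the formula $\beta(u,\sum_i[c_i,d_i]):=\sum_i\omega(u,c_i,d_i)$ gives a well-defined, antisymmetric bilinear map on $A^{(1)}$. For $u,v\in A^{(1)}$ and $d\in A$, we have
\[
\beta(u,D_dv)=\omega(u,d,v)=-\omega(v,d,u)=-\beta(v,D_du)=\beta(D_du,v).
\]
Thus every $D_d$ is symmetric with respect to $\beta$. The operator $D_{[c,d]}=[D_c,D_d]$ is then symmetric and, being a commutator of symmetric operators, also skew-symmetric. Hence $\beta([w,u],v)=0$ for all $u,v,w\in A^{(1)}$. This says that $A^{(2)}\subseteq N$.
\end{proof}

\begin{thm}\label{thm:Main}
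Let $L$ be a Lie ideal in a \ca{} $A$, and set $I:=\idl{[A,L]}$. Then $[A,I]=[A,[A,L]]\subseteq L\subseteq T(I)$.
\end{thm}
\begin{proof}
Only the inclusion $[A,I]\subseteq[A,[A,L]]$ needs proof. Neither side changes on passing to $\widetilde A$, so we may assume that $A$ is unital.

By Lemma~\ref{lma:Alg} and Corollary~\ref{cor:Perf}, we have $A^{(1)}\subseteq N$. Since $2uv=u\circ v+[u,v]$, we also have $A^{(1)}A^{(1)}\subseteq N$. Hence $C\subseteq N$, again by Corollary~\ref{cor:Perf}. Theorem~\ref{thm:Tri} now shows that $\omega=0$, that is, $D_aJ_bD_c\in\mathcal D$ for all $a,b,c\in A$. For $y\in L$, we get
\[
2[a,b[c,y]]=(D_aJ_bD_c+D_aD_bD_c)y\in\mathcal Dy\subseteq[A,[A,L]].
\]
Since $I=A[A,L]$, the proof is complete.
\end{proof}

Part (2) of the next result was known when there is a unital $*$-homomorphism $M_2\oplus M_3\to A$, and part (3) when $A$ is properly infinite \cite{Thi}.

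\begin{cor}\label{cor:Main}
Let $L$ be a Lie ideal in a \ca{} $A$, and set $I:=\idl{[A,L]}$.
\begin{enumerate}
\item If $L$ is closed, then $I=\overline I\cap C$ and $[L,L]=[A,L]=[A,I]$.
\item If $A$ is unital and has no characters, then $I$ is the only two-sided ideal to which $L$ is related.
\item If $A$ is unital and has no tracial states, then $[A,L]=[A,I]$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Closed ideals are semiprime, so $I':=\overline I\cap C$ is semiprime. By Theorem~\ref{thm:Main} and continuity, $[I',I']\subseteq[A,\overline I]\subseteq L\subseteq T(I')$. Now apply Theorem~\ref{thm:Corr}(1).

(2) Here $C$ is dense, so it contains an invertible element and equals $A$. Let $L$ be related to $I'$. Then $I\subseteq I'$, and the Jacobi identity gives
\[
[A^{(1)},I']\subseteq[A,[A,I']]\subseteq[A,L]\subseteq I.
\]
Since $A^{(1)}$ generates $A$ as an algebra by Corollary~\ref{cor:Perf}, it follows that $[A,I']\subseteq I$. By \eqref{eq:CI}, we get $I'=CI'\subseteq I$.

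(3) Such an algebra satisfies $A=[A,A]$ by \cite{Pop}. The Jacobi identity then gives $[A,L]=[A,[A,L]]$, and Theorem~\ref{thm:Main} applies.
\end{proof}

\section{A Lie ideal that is not embraced by a two-sided ideal}

In this section, we show that Theorem~\ref{thm:A} does not extend to the two stronger notions from the introduction. The obstruction is an algebraic one-form $f\,dg$ that is not exact.

Let $B:=C([0,1])$, and view the algebraic tensor product $B\otimes B$ as an algebra of functions of $(s,t)\in[0,1]^2$. Let $\Delta\subseteq B\otimes B$ be the ideal generated by the elements $\delta h=h\otimes1-1\otimes h$, and set
\[
W:=\CC1+\delta(B)+\Delta^2.
\]
The related question of which tensors lie in the algebra generated by the elements $\delta h$ is studied in \cite{SS}.

\begin{lma}\label{lma:Form}
Let $f(s):=s$ and $g(s):=e^{-1/s}$, with $g(0):=0$. Then $(f\otimes1)\delta g\notin W$ and $\delta g\notin\Delta^2$.
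\end{lma}
\begin{proof}
Let $\mathbb F$ be the algebraic ultrapower of the field $\CC$ along a free ultrafilter on the positive integers. Let $\pi\colon B\to\mathbb F$ send $h$ to the class of $(h(1/n))_n$. If $p$ is a nonzero polynomial, then $p(1/n,e^{-n})\neq0$ for all large $n$. So $\pi(f)$ and $\pi(g)$ belong to a transcendence basis of $\mathbb F$ over $\CC$. The partial derivatives with respect to these two elements extend to commuting $\CC$-linear derivations $\partial_1$ and $\partial_2$ of $\mathbb F$.

Define $\lambda_i\colon B\otimes B\to\mathbb F$ by $\lambda_i(p\otimes q):=\partial_i(\pi(p))\pi(q)$. This is a derivation along the homomorphism $p\otimes q\mapsto\pi(pq)$, which annihilates $\Delta$. So $\lambda_i$ vanishes on $\CC1+\Delta^2$, and $\lambda_i(\delta h)=\partial_i\pi(h)$. In particular, $\delta g\notin\Delta^2$.

If $(f\otimes1)\delta g\in\delta h+\CC1+\Delta^2$, then applying $\lambda_1$ and $\lambda_2$ gives $\partial_1\pi(h)=0$ and $\partial_2\pi(h)=\pi(f)$. Then $0=\partial_2\partial_1\pi(h)=\partial_1\partial_2\pi(h)=1$, which is absurd.
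\end{proof}

\begin{thm}\label{thm:Exa}
Let $A$ be the \ca{} of all $x\in C([0,1]^3,M_2)$ for which there is $h\in B$ with $x(s,t,0)=\operatorname{diag}(h(s),h(t))$ for all $s,t$. Then $A$ contains a Lie ideal that is not embraced by, and hence not commutator equivalent to, any two-sided ideal.
\end{thm}
\begin{proof}
Denote the coordinates by $(s,t,r)$. Let $A_0$ be the ideal of functions that vanish for $r=0$, and let $J$ be the ideal $rA_0$. For $h\in B$ and $F\in B\otimes B$, set
\[
\tilde h(s,t,r):=\operatorname{diag}(h(s),h(t))\quad\text{and}\quad y_F(s,t,r):=rF(s,t)e_{12}.
\]
Then $A=\{\tilde h:h\in B\}+A_0$, and $y_F\in J$ only if $F=0$. Define
\[
L:=\{y_F:F\in W\}+J.
\]
We have $A_0L+LA_0\subseteq J$ and $[\tilde h,y_F]=y_{(\delta h)F}$. Since $(\delta h)W\subseteq W$, it follows that $L$ is a Lie ideal.

Suppose that a two-sided ideal $I$ embraces $L$, that is, $[A,L]\subseteq[A,I]\subseteq L$. As $A_0=M_2(C_0([0,1]^2\times(0,1]))$, we have $A_0=A_0^2=[A_0,A_0]A_0\subseteq C$. By \eqref{eq:CI}, we get $A_0I\subseteq\idl{[A,I]}\subseteq AL$, and therefore
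\[
A_0I=A_0^2I\subseteq A_0L\subseteq J.
\]
Let $f$ and $g$ be as in Lemma~\ref{lma:Form}. Since $y_{\delta g}=[\tilde g,y_1]\in[A,L]$, we can write $y_{\delta g}=\sum_i[a_i,x_i]$ with $a_i\in A$ and $x_i\in I$. Each $[a_i,\tilde f]$ lies in $A_0$, so
\[
y_{(f\otimes1)\delta g}=\tilde fy_{\delta g}=\sum_i[a_i,\tilde fx_i]-\sum_i[a_i,\tilde f]x_i\in[A,I]+A_0I\subseteq L.
\]
Thus $(f\otimes1)\delta g\in W$, which contradicts Lemma~\ref{lma:Form}.
\end{proof}

\begin{rmk}
In the same algebra, $I:=\{y_F:F\in B\otimes B\}+J$ is a two-sided ideal. We have $y_{\delta g}\in[A,I]$, whereas $[A,[A,I]]\subseteq\{y_F:F\in\Delta^2\}+J$. Hence $[A,[A,I]]\neq[A,I]$, which answers \cite[Question~3.7]{Thi}.
\end{rmk}

\end{document}
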